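\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\N{{\mathcal N}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\g{{\mathfrak g}}
\def\eps{\varepsilon}
\def\pH{{}^p\!H}
\def\pD{{}^p\!D}
\def\pt{{}^p\tau}
\DeclareMathOperator{\Ss}{SS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{tma}[prop]{Theorem}
\newtheorem{lma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem*{df}{Definition}

\begin{document}

\title[Low-codimension subvarieties of homogeneous varieties]{On the topology
of low-codimension subvarieties of homogeneous varieties}
\author{Claude}
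\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth $n$-dimensional subvariety of a projective homogeneous
variety $Y$ of dimension $N$. We prove that $\pi_i(Y,X)=0$ for
$i\le 2n-N+1-\delta$, where $\delta$ measures the failure of ampleness of the
normal bundle at a \emph{general} point of $X$. Sommese's theorem measures it
at the worst point. We obtain the Barth--Larsen theorem in its full range for
subvarieties of a rational homogeneous space having one general tangent space,
and for geometrically nondegenerate subvarieties of abelian varieties. We also
prove the conjecture of Arrondo and Caravantes for Grassmannians of lines and
for products of projective spaces, with integer coefficients and in homotopy.
\end{abstract}

\maketitle

A smooth complex subvariety of small codimension tends to have the topology of
its ambient space in low degrees. The model for this is the theorem of Barth
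and Larsen (\cite{B}, \cite{BL}, \cite{L}): if $X\subset\P^N$ is smooth of
dimension $n$, then $\pi_i(\P^N,X)=0$ for $i\le 2n-N+1$.

When $\P^N$ is replaced by a projective homogeneous variety $Y$ of dimension
$N$, the basic result is due to Sommese \cite{S}. It gives $\pi_i(Y,X)=0$ for
$i\le 2n-N+1-k$ if the normal bundle of $X$ is $k$-ample. The number $k$ is the
largest dimension of a subvariety of $X$ on which the normal bundle has a
trivial quotient. It depends on the most special points of $X$, and one usually
bounds it by the corresponding invariant of $T_Y$ (computed in \cite{Go}),
which is often close to $N$.

Later work suggested that much weaker information on $X$ should be enough.
Debarre obtained results on the fundamental group from nondegeneracy conditions,
in abelian varieties \cite{D1} and in Grassmannians and products of projective
spaces \cite{D2}. Arrondo and Caravantes \cite{AC} computed the rank of $\Pic X$
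for $2n-N\ge2$, under numerical conditions, when $Y$ is a Grassmannian of lines
or $\P^m\times\P^m$. Perrin (\cite{P1}, \cite{P2}) explained their computation
and extended it to some other spaces; see also \cite{BR} for products of two
projective spaces. In the last section of \cite{AC} it is conjectured that, in
the two cases studied there, the Picard group and the cohomology of $X$ are
those of $Y$ in the Barth--Larsen range. It is also suggested there that the
integral cohomology should behave in this way in other ambient spaces, under
suitable general conditions.

In this paper we find such a condition for every projective homogeneous
variety. Let $\delta$ be defined as $k$ was, but using only subvarieties through
a general point of $X$. Our main result (Theorem \ref{main}) is that
$$\pi_i(Y,X)=0\quad\text{for } i\le 2n-N+1-\delta .$$
Thus the special points of $X$ play no role, and the Barth--Larsen theorem holds
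with no loss as soon as the normal bundle is generically ample.

The first section contains the proof. As in \cite{B} and \cite{S}, we intersect
$X$ with its translates and regard the result as a family over the group. The
singular loci of the members of this family may have dimension up to $k$, which
accounts for the loss in Sommese's theorem. We show that the perverse sheaves
responsible for a large loss have a small singular support, and that their
stalks at a general point of $X$ therefore vanish in a longer range. The two
effects cancel up to $\delta$.

In the second section we prove the conjecture of \cite{AC} for Grassmannians of
lines, assuming only that the lines of $X$ fill up the projective space. In the
third we prove it for products of any number of projective spaces. The same
argument covers abelian varieties, where it extends the smooth case of Debarre's
theorem from the fundamental group to all homotopy groups. The last section
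treats general tangent spaces and quadrics, and shows that our bound is sharp.

\section{Subvarieties of homogeneous varieties and general method}

\subsection{Statement of the result and first remarks}

We work over $\C$. Throughout the paper, $Y$ is a projective homogeneous variety
of dimension $N$, and $X\subset Y$ is a smooth irreducible closed subvariety of
dimension $n$, codimension $r=N-n\ge1$ and normal bundle $\N$.

\begin{df}
For $x\in X$, let $\delta_x$ be the largest dimension of an irreducible closed
subvariety $F\subset X$ through $x$ for which there is a surjection
$\N_{|F}\to{\mathcal O}_F$. We set
$$\delta=\min_{x\in X}\delta_x,\qquad k=\max_{x\in X}\delta_x .$$
\end{df}

\begin{tma}\label{main}
One has $\pi_i(Y,X)=0$ for $i\le 2n-N+1-\delta$.
\end{tma}

\begin{rem}\label{conseq}
It follows that $H^i(Y,\Z)\to H^i(X,\Z)$ is bijective for $i\le 2n-N-\delta$ and
injective in the next degree. If $2n-N-\delta\ge2$, the Hodge decomposition and
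the exponential sequence then give $\Pic Y\simeq\Pic X$.
\end{rem}

\subsection{General set-up}

By \cite{BoR} we have $Y=A\times Y_0$, where $A$ is an abelian variety and $Y_0$
is the quotient of a simply connected semisimple group $G_0$ by a parabolic
subgroup. Put $G=A\times G_0$, and let $d$ be its dimension, $e$ its identity
and $\g={\mathfrak a}\oplus\g_0$ its Lie algebra. Each orbit map
$o_y:G\to Y$, $g\mapsto gy$, is a fiber bundle with connected fibers and induces
an isomorphism on fundamental groups.

For a smooth $G$-variety $M$, we write $\mu:T^*M\to\g^*$ for the moment map,
which evaluates a covector on the vector fields coming from $\g$. For $M=Y$ it
is injective on each cotangent space, so we regard the conormal space $\N^*_x$
as a subspace of $\g^*$. Let $\Lambda\subset T^*Y$ be the conormal bundle of $X$.
For $0\ne\xi\in\g^*$, the fiber of $\mu_{|\Lambda}$ over $\xi$ is isomorphic to
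$$X_\xi=\{x\in X\mid \xi\in\N^*_x\}.$$
These are also the fibers of the induced morphism $\P(\Lambda)\to\P(\g^*)$.

Since $\g$ generates $\N$, an irreducible closed $F\subset X$ admits a surjection
$\N_{|F}\to{\mathcal O}_F$ if and only if it lies in some $X_\xi$. Hence
$\delta_x=\max_{\xi\neq0}\dim_xX_\xi$. This function of $x$ is upper
semicontinuous, so $\delta$ is its value at a general point. The
self-intersection formula gives
\begin{equation}\label{self}
[X]\cdot[F]=c_r(\N)\cap[F]=0\quad\text{for every subvariety }F\subset X_\xi .
\end{equation}

\begin{df}
For $j\ge1$, let $\Sigma_j\subset\g^*$ be the smallest closed $G$-stable cone
containing $0$ and all $\xi\ne0$ with $\dim X_\xi\ge j$. For $j\le0$, let
$\Sigma_j=\g^*$. We set
$$t_j=\dim(\N^*_x\cap\Sigma_j)\ \text{ for general }x\in X,\qquad
\eps=\max_{j\le k}\,(j+t_j-r).$$
\end{df}

The cones $\Sigma_j$ decrease with $j$, and $\Sigma_j=\{0\}$ for $j>k$. Taking
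$j=0$ and $j=k$ we see that $\eps\ge0$ and $k\le r+\eps$. We will prove the
following more precise form of Theorem \ref{main}.

\begin{tma}\label{fine}
With the above notation:
\begin{enumerate}
\item[(i)] $\eps\le\delta$.
\item[(ii)] $H^i(Y,X;\cL)=0$ for $i\le 2n-N+1-\eps$ and every local system $\cL$
on $Y$ of finite rank over a field.
\item[(iii)] If $\delta<2n-N$, then $\pi_i(Y,X)=0$ for $i\le 2n-N+1-\eps$.
\end{enumerate}
\end{tma}

\subsection{First geometric properties}

Let $\mu_0:T^*Y_0\to\g_0^*$ be the moment map of $Y_0$. Its fibers are
projective, and its image is a finite union of nilpotent orbits, each of them
stable under $\C^*$. Let $\theta$ be the Liouville form of $T^*Y_0$ and
$\omega=d\theta$. The next lemma is well known.

\begin{lma}\label{orbit}
Let $O$ be an orbit in the image of $\mu_0$, and let $\xi\in O$.
\begin{enumerate}
\item[(i)] On any smooth subvariety of $\mu_0^{-1}(O)$, the form $\omega$ is the
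pullback of the Kirillov--Kostant symplectic form of $O$. In particular, an
isotropic subvariety of $\mu_0^{-1}(O)$ has image of dimension at most
$\frac12\dim O$.
\item[(ii)] The fiber $\mu_0^{-1}(\xi)$ has dimension at most
$\dim Y_0-\frac12\dim O$, and $\theta$ vanishes on all its smooth subvarieties.
\end{enumerate}
\end{lma}

\begin{proof}
Let $F$ be a desingularization of a component of $\mu_0^{-1}(\xi)$. The pullback
of $\theta$ by the action map $G_0\times F\to T^*Y_0$ is the sum of the
left-invariant form $\xi$ on $G_0$ and a holomorphic $1$-form on $F$. The latter
is closed because $F$ is projective, and the differential of the former is the
pullback of the symplectic form of $O$. Every irreducible subvariety of
$\mu_0^{-1}(O)$ is dominated by a subvariety of some $G_0\times F$, so (i)
follows.

Let $f=\dim\mu_0^{-1}(\xi)$. On a component of $\mu_0^{-1}(O)$ of dimension
$\dim O+f$, the radical of $\omega$ has dimension $f$ at a general point. This
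cannot exceed the codimension $2\dim Y_0-\dim O-f$, which gives the inequality in
(ii). Finally, $\theta$ is the contraction of $\omega$ with the Euler vector
field. Applying (i) to the cone over a subvariety of the fiber, we see that
$\theta$ vanishes on that subvariety.
\end{proof}

For abelian varieties, the following inequality corresponds to
\cite[Corollary 2.3]{D1}.

\begin{lma}\label{kbound}
One has $k\le r+\delta-1$.
\end{lma}

\begin{proof}
We may assume $k\ge r$. Take an irreducible $F\subset X_\xi$ of dimension $k$.
The variety $I=\{(g,y)\in G\times F\mid gy\in X\}$ is a bundle over $F\times X$,
and it is irreducible of dimension $d+k-r$. By (\ref{self}) and Kleiman's
transversality theorem, a general translate of $F$ misses $X$. Hence the image
$Z$ of $I$ in $G$ is a proper subvariety.

Let $(g,y)\in I$ be general. Then $gy$ is general in $X$, and $X\cap gF$ has
dimension at least $k-r+1$ at $gy$. Let $\eta\ne0$ be conormal to $Z$ at its
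smooth point $g$, and regard it in $\g^*$ by right translation. For each $y'\in F$
with $gy'\in X$, the smooth variety $o_{y'}^{-1}(X)$ passes through $g$ and lies
in $Z$. Its conormal space at $g$ is $\N^*_{gy'}$, so $\eta\in\N^*_{gy'}$.
Therefore $X\cap gF\subset X_\eta$ and $\delta\ge k-r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fine}(i)]
We must show that $j+t_j-r\le\delta$ for $1\le j\le k$. By Lemma \ref{kbound} we
may assume $t_j>0$.

Let $\xi=(s,\xi_0)\in{\mathfrak a}^*\oplus\g_0^*$ be nonzero, let $F\subset X_\xi$
be irreducible of dimension at least $j$, and let $O$ be the orbit of $\xi_0$.
The Liouville form of $T^*Y$ vanishes on $\Lambda$. By Lemma \ref{orbit}(ii), the
invariant $1$-form $s$ therefore vanishes on the projection of $F$ to $A$. So it
vanishes on the abelian subvariety $B$ generated by the differences of points of
this projection; we write $s\in B^\perp$. The same lemma gives
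$j\le\dim B+\dim Y_0-\frac12\dim O$, that is,
\begin{equation}\label{BO}
\dim B^\perp+\tfrac12\dim O\le N-j .
\end{equation}
The algebraic set $\{0\}\cup\{\xi\mid\dim X_\xi\ge j\}$ is thus covered by the
countably many closed $G$-stable cones $B^\perp\times\overline O$ satisfying
(\ref{BO}). Hence finitely many of them cover it, and these also cover $\Sigma_j$.

On the part of $\Lambda$ where $s$ has a fixed value, the symplectic form of
$T^*Y$ is pulled back from $T^*Y_0$. The projection of this part to $T^*Y_0$ is
therefore isotropic. Lemma \ref{orbit}(i) and (\ref{BO}) now give
$$\dim\big(\mu(\Lambda)\cap\Sigma_j\big)\le N-j .$$
On the other hand, $\Lambda\cap\mu^{-1}(\Sigma_j)$ has a component of dimension
$n+t_j$ that dominates $X$. It is not the zero section, and the fibers of $\mu$
on it have dimension at least $n+t_j-(N-j)=j+t_j-r$ at every point. Hence
$\delta\ge j+t_j-r$.
\end{proof}

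The fundamental group needs a separate argument. Its last step is the diagonal
trick of \cite{FL}.

\begin{lma}\label{pi1}
If $\delta<2n-N$, then $\pi_1(X)\to\pi_1(Y)$ is injective.
\end{lma}

\begin{proof}
Let $W=\{(g,x)\in G\times X\mid gx\in X\}$. The map $(g,x)\mapsto(x,gx)$ makes $W$
a fiber bundle over $X\times X$ with smooth connected fibers. So $W$ is smooth
and irreducible of dimension $d+n-r$. We claim that the critical locus of the
proper map $p:W\to G$ has codimension at least two.

Trivialize $T^*G$ by right translations, and let $Z\subset W\times\P(\g^*)$ be the
set of pairs $(w,[\eta])$ with $\eta\circ dp_w=0$. The cone over the image of $Z$
in $G\times\P(\g^*)=\P(T^*G)$ is isotropic, so this image has dimension at most
$d-1$. If the claim fails, some component $Z'$ of $Z$ has image of codimension at
most one in $W$. Then the fibers of $Z'\to\P(T^*G)$ have dimension at least $n-r$,
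and $Z'$ dominates at least one factor of $X\times X$. If $(g,x,[\eta])\in Z$, then
moving in $W$ with $x$ fixed gives $gx\in X_\eta$, and moving with $gx$ fixed gives
$x\in X_{g^{-1}\eta}$. Hence $\delta\ge n-r=2n-N$, a contradiction.

In particular $p$ is surjective and smooth at the general point of every divisor
of $W$. The finite part of its Stein factorization is then unramified in
codimension one, hence \'etale. It is trivial because $p^{-1}(e)=X$ is connected.
Thus $p$ has connected fibers, and outside a subset of codimension two of $G$
each fiber has a point where $p$ is smooth. Under these conditions,
\cite[Lemma 1.5]{N} says that $\pi_1(p^{-1}(g))\to\pi_1(W)\to\pi_1(G)$ is exact
for general $g$.

Let $\alpha$ be a loop in $X$, based at $x$, that is trivial in $Y$. Write
$\alpha(t)=g(t)x$ for a loop $g(t)$ in $G$, which is necessarily trivial. Then the
loop $(g(t),x)$ is freely homotopic in $W$ to a loop in a general fiber
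$p^{-1}(g)$. For $g$ close to $e$, the two projections $p^{-1}(g)\to X$ are
homotopic. They send our loop to the classes of a constant loop and of $\alpha$,
so $\alpha$ is trivial.
\end{proof}

\subsection{Estimates for perverse sheaves}

We fix a field $\F$. For a smooth variety $M$, let $D(M)$ be the bounded derived
category of algebraically constructible sheaves of $\F$-vector spaces. We denote
by $\pD^{\le c}$, $\pt^{\le c}$, $\pH^c$ the perverse t-structure, its truncations
and its cohomology. The singular support $\Ss(Q)\subset T^*M$ of $Q\in D(M)$ is a
closed conic Lagrangian subset. We use the following standard facts (see
\cite[Chapters V and VIII--X]{KS} for the first three).

\begin{enumerate}
\item[(S1)] $\Ss(Q)$ is the union of the singular supports of the simple
constituents of all the $\pH^c(Q)$. It lies in the zero section if and only if
$Q$ has locally constant cohomology sheaves. The singular support of a smooth
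pullback, an external product or a proper direct image is contained in the
pullback, product or direct image of the singular supports.

\item[(S2)] The (suitably shifted) vanishing cycle functor $\phi_h$ of a
holomorphic function $h$ is t-exact and commutes with proper direct images. The
support of $\phi_hQ$ lies in the set where $dh\in\Ss(Q)$. Let
$\Gamma\supset\Ss(Q)$ be a closed conic isotropic subvariety and $(z,\eta)$ a
general point of a component of $\Ss(Q)$. Then there is a germ $h$ vanishing at
$z$ such that the graph of $dh$ meets $\Gamma$ exactly at $(z,\eta)$ and
$(\phi_hQ)_z\ne0$.

\item[(S3)] If $Q$ is perverse and $S$ is a submanifold of codimension $c$ whose
conormal bundle meets $\Ss(Q)$ only in the zero section, then $Q_{|S}[-c]$ is
perverse.

\item[(S4)] Let $u$ be the inclusion of the complement of a divisor with local
equation $f$, and let $Q$ be perverse. Then $u_!Q$ is perverse, and every point of
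$\Ss(u_!Q)$ is a limit of covectors $\eta_\nu+s_\nu\,d\log f$, with
$\eta_\nu\in\Ss(Q)$ and $s_\nu\to0$.
\end{enumerate}

The last assertion follows from Ginzburg's formula, which says that the
characteristic cycle of $u_!Q$ is $\lim_{s\to0}(CC(Q)+s\,d\log f)$; see
\cite[Theorem 3.2]{G} or \cite[Theorem 3.1]{SV}. The formula holds over any $\F$,
because $CC(Q)$ depends only, and additively, on the Euler characteristics of the
stalks of $Q$. For a perverse sheaf, the support of $CC$ is the singular support.

\begin{df}
If $M$ is a smooth $G$-variety and $\Sigma\subset\g^*$ is a nonempty closed
$G$-stable cone, $D_\Sigma(M)$ will be the category of those $Q\in D(M)$ with
$\mu(\Ss(Q))\subset\Sigma$.
\end{df}

By (S1), this is a triangulated subcategory, stable under perverse cohomology and
perverse subquotients. Measuring a sheaf by the moment image of its singular
support is an idea borrowed from representation theory (see \cite{BB}). Our first
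estimate says that a small image forces the vanishing of stalks.

\begin{lma}\label{stalk}
If $Q\in D_{\Sigma_j}(Y)$ is perverse, its stalk at a general point $x\in X$ is
concentrated in degrees $\le t_j-N$.
\end{lma}

\begin{proof}
The Liouville form vanishes on every subvariety of $\Ss(Q)$. Hence the components
of $\Ss(Q)\cap T^*Y_{|X}$ that dominate $X$ lie in $\Lambda$. For general $x$, the
cone $\Ss(Q)\cap T^*_xY$ is thus contained in $\N_x^*\cap\Sigma_j$, so it meets a
general subspace of dimension $N-t_j$ at most at the origin. Take a germ of
submanifold $S$ at $x$ having that subspace as its conormal space. By (S3),
$Q_{|S}[t_j-N]$ is perverse near $x$, so its stalks are in degrees $\le0$.
\end{proof}

Now fix a local system $\cL$ of finite rank on $Y$. Let $K$ be the extension by
zero of $\cL_{|Y\setminus X}$, so that $H^*(Y,K)=H^*(Y,X;\cL)$ and there is an exact
sequence
\begin{equation}\label{K}
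0\to K\to\cL\to\cL_X\to0 .
\end{equation}
Let $p$ and $q$ be the projections of $G\times Y$ to $G$ and $Y$, and let
$a(g,y)=gy$. The map $(a,q):G\times Y\to Y\times Y$ is smooth, and $(p,a)$ is an
isomorphism. With $K^\vee=R{\mathcal H}om(K,\F_Y)$, we define
\begin{align*}
\Phi&:D(Y)\to D(G), & \Phi(Q)&=Rp_*(a^*K\otimes q^*Q),\\
\Psi&:D(G)\to D(Y), & \Psi(P)&=Rq_!(p^*P\otimes a^*K^\vee)[2d].
\end{align*}
By \cite[Proposition 3.4.4]{KS} and the smoothness of $(a,q)$, we have
$a^*K\otimes q^*Q\simeq R{\mathcal H}om(a^*K^\vee,q^*Q)$. Since $q^*=q^![-2d]$, the
functor $\Psi$ is left adjoint to $\Phi$. Proper base change gives
\begin{equation}\label{identity}
\Phi(Q)_e=R\Gamma(Y,K\otimes Q).
\end{equation}
We let $G$ act on itself by $h\cdot g=gh^{-1}$, and on $G\times Y$ by
$h\cdot(g,y)=(gh^{-1},hy)$. Then $p$ and $q$ are equivariant and $a$ is invariant.

\begin{lma}\label{preserve}
For every $\Sigma$, the functor $\Phi$ sends $D_\Sigma(Y)$ to $D_\Sigma(G)$, and
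$\Psi$ sends $D_\Sigma(G)$ to $D_\Sigma(Y)$.
\end{lma}

\begin{proof}
The moment map is compatible with the pullback of covectors by equivariant maps,
and it vanishes on covectors pulled back by $a$. By (S1), if $Q\in D_\Sigma(Y)$ and
$P\in D_\Sigma(G)$, then $a^*K\otimes q^*Q$ and $p^*P\otimes a^*K^\vee$ are in
$D_\Sigma(G\times Y)$. For the same reason, direct images by proper equivariant
maps preserve $D_\Sigma$. This proves the statement for $\Phi$.

For $\Psi$, choose a smooth equivariant compactification $\overline G$ of the
$G$-variety $G$ whose boundary is a divisor. The projection
$\overline G\times Y\to Y$ is proper, so it is enough to see that $u_!$ preserves
$D_\Sigma$, where $u:G\times Y\to\overline G\times Y$ is the inclusion. Let $f$ be a
local equation of the boundary. Since the boundary is $G$-stable, $v(f)/f$ is
regular for every $v\in\g$. In other words, $\mu(d\log f)$ is locally bounded. As
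$\Sigma$ is closed, (S4) gives the result for perverse sheaves, and hence for all
complexes.
\end{proof}

\begin{lma}\label{phi}
If $j\ge1$ and $Q\in\pD^{\ge0}(Y)$, then
$\pt^{\le d-r+1-j}\,\Phi(Q)\in D_{\Sigma_j}(G)$.
\end{lma}

\begin{proof}
By the long exact sequence of perverse cohomology, we may assume that $Q$ is
perverse. Since $\cL_X[n]$ is perverse and $(a,q)$ is smooth of relative dimension
$d-N$, the complex $E=a^*\cL_X\otimes q^*Q\,[d-r]$ is perverse. The complex
$Rp_*(a^*\cL\otimes q^*Q)$ has locally constant cohomology, because over a small
ball of $G$ the local system $a^*\cL$ is a pullback by $q$. In view of (\ref{K}),
and since the $\Sigma_j$ decrease, it suffices to prove that
$$\pH^{-j}(Rp_*E)\in D_{\Sigma_j}(G)\quad\text{for all }j\ge1 .$$

Let $\Gamma\subset T^*G$ be the direct image of $\Ss(E)$, which is closed, conic
and isotropic. Let $(g,\eta)$, with $\eta\ne0$, be a general point of a component
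of the singular support of $\pH^{-j}(Rp_*E)$, and choose $h$ for this sheaf as in
(S2). The perverse sheaf $E'=\phi_{h\circ p}E$ is supported on $\{g\}\times Y$, and
$$H^{-j}(Y,E')=\big(\phi_h\,\pH^{-j}(Rp_*E)\big)_g\ne0 .$$
A perverse sheaf has no cohomology in degree $-j$ unless its support has dimension
at least $j$.

Let $\xi\in\g^*$ correspond to $\eta$ by right translation. If $(g,y)$ is in the
support of $E'$, then $p^*\eta\in\Ss(E)$ at this point. Hence
$p^*\eta=a^*\alpha+q^*\beta$ for some $\alpha\in\N^*_{gy}$ and $\beta\in T_y^*Y$.
Restricting to $T_gG$, we get $\xi=\alpha$, that is, $gy\in X_\xi$. Therefore
$\dim X_\xi\ge j$, and $\mu(g,\eta)=-g^{-1}\xi$ belongs to $\Sigma_j$.
\end{proof}

The map $q$ is not proper, so this argument does not apply to $\Psi$. We transfer
the estimate by adjunction instead.

\begin{cor}\label{psi}
If $P\in\pD^{\le b}(G)$, then $\pH^l\,\Psi(P)\in D_{\Sigma_j}(Y)$ for
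$j=l-b+d-r+1$.
\end{cor}

\begin{proof}
We may assume $j\ge1$. Let $Q=\pt^{\ge l}\Psi(P)$. The canonical map
$\Psi(P)\to Q$ is adjoint to a map $P\to\Phi(Q)$, which factors through
$P'=\pt^{\le b}\Phi(Q)$. Therefore the canonical map factors through $\Psi(P')$.
Since it is an isomorphism on $\pH^l$, the sheaf $\pH^l\Psi(P)$ is a direct summand
of $\pH^l\Psi(P')$. Now $b=l+d-r+1-j$, so $P'\in D_{\Sigma_j}(G)$ by Lemma
\ref{phi}. Then $\Psi(P')\in D_{\Sigma_j}(Y)$ by Lemma \ref{preserve}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{fine}(ii)]
Let $i$ be the smallest integer such that $H^i(Y,X;\cL)\ne0$ for some local system
$\cL$ of finite rank over $\F$. We use this $\cL$ to define $K$, $\Phi$, $\Psi$, and
we choose a nonzero class $\gamma\in H^i(Y,K)$. Assume for contradiction that
\begin{equation}\label{small}
i\le N-2r+1-\eps .
\end{equation}
Consider the complexes
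$$C=\pt^{\le d+i-1}\,\Phi(\F_X)\in D(G),\qquad L=\Psi(C)\in D(Y).$$

\smallskip
\emph{Step 1: ${\mathcal H}^0(L)_x\ne0$ for every $x\in X$.}
The class $a^*\gamma\in H^i(G\times Y,a^*K)=H^i(G,\Phi(\F_Y))$ and the restriction
maps $\F_Y\to\F_X\to\F_x$ give morphisms
\begin{equation}\label{comp}
\F_G[-i]\xrightarrow{\ \gamma_X\ }\Phi(\F_X)\longrightarrow\Phi(\F_x)=o_x^*K,
\end{equation}
whose composition is $o_x^*\gamma$. This class is not zero. Indeed, the Leray
spectral sequence of $o_x$ has terms $H^s(Y,K\otimes R^to_{x*}\F)$. They vanish for
$s<i$ by the choice of $i$, and $R^0o_{x*}\F=\F_Y$. So $o_x^*$ is bijective in
degree $i$.

On the other hand $K\otimes\F_X=0$, so $\Phi(\F_X)_e=0$ by (\ref{identity}). Hence
$\gamma_X$ vanishes on a small ball around $e$, and so does the induced map of
perverse sheaves $\F_G[d]\to\pH^{d+i}\Phi(\F_X)$. This map is thus not injective,
and it is zero because $\F_G[d]$ is simple. It follows that $\gamma_X$ factors
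through $C$. By (\ref{comp}) we get
$$0\ne\Hom(C,\Phi(\F_x))=\Hom(L,\F_x)=({\mathcal H}^0(L)_x)^* .$$

\smallskip
\emph{Step 2: $\pH^l(L)=0$ for $l\ge N$.}
Put $j(l)=l-i-r+2$. Corollary \ref{psi} and (\ref{small}) give
\begin{equation}\label{jl}
\pH^l(L)\in D_{\Sigma_{j(l)}}(Y),\qquad l-N\le j(l)-r-\eps-1 .
\end{equation}
Let $l$ be the largest integer with $\pH^l(L)\ne0$, and suppose $l\ge N$. Then
$j(l)>r+\eps\ge k$, so $\pH^l(L)=\cM[N]$ for a local system $\cM$. The nonzero map
$L\to\cM[N-l]$ is adjoint to a nonzero map $C\to\Phi(\cM)[N-l]$.

By Lemma \ref{preserve} with $\Sigma=\{0\}$, the cohomology sheaves of $\Phi(\cM)$
are locally constant. By (\ref{identity}) and the choice of $i$, they vanish in
degrees less than $i$. Hence $\Phi(\cM)[N-l]\in\pD^{\ge d+i}(G)$. Such a complex
receives no nonzero map from $C\in\pD^{\le d+i-1}(G)$, which proves Step 2.

\smallskip
\emph{Step 3: ${\mathcal H}^0(L)_x=0$ for general $x\in X$.}
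By (\ref{jl}) and Lemma \ref{stalk}, the stalk of $\pH^l(L)[-l]$ at a general
$x\in X$ is concentrated in degrees $\le l-N+t_j$, where $j=j(l)$. If $j\le k$, then
$$l-N+t_j\le (j+t_j-r)-\eps-1\le-1 .$$
If $j>k$, then $t_j=0$, and we may assume $l-N\le-1$ by Step 2. So $L_x$ is
concentrated in negative degrees. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorems \ref{fine}(iii) and \ref{main}]
If $\delta>2n-N$ there is nothing to prove, so assume $\delta\le 2n-N$. By parts
(i) and (ii), $H^1(Y,X;\Z/\ell)=0$ for all primes $\ell$. Since $\pi=\pi_1(Y)$ is a
finitely generated abelian group, $\pi_1(X)\to\pi$ is surjective. This proves
Theorem \ref{main} when $\delta=2n-N$.

Assume now $\delta<2n-N$. By Lemma \ref{pi1}, the preimage $\tilde X$ of $X$ in the
universal cover $\tilde Y$ is connected and simply connected. By the Hurewicz
theorem, the first nonzero group $\pi_i(Y,X)$ is the first nonzero group
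$H_i(\tilde Y,\tilde X;\Z)$. This is a finitely generated module over the
commutative ring $\Z[\pi]$, so it has a quotient isomorphic to a residue field $\F$
of that ring. The $\pi$-module $\F$ defines a local system $\cL$ of rank one with
$$H^i(Y,X;\cL)=\Hom_{\Z[\pi]}\big(H_i(\tilde Y,\tilde X;\Z),\F\big)\ne0 .$$
Therefore $i>2n-N+1-\eps\ge2n-N+1-\delta$.
\end{proof}

\section{Subvarieties of Grassmannians of lines}

\subsection{Statement of the result and first remarks}

In this section $Y$ is the Grassmannian $\G(1,m)$ of lines in $\P^m$, so that
$N=2m-2$. We write $H$ for the Pl\"ucker class, and $\sigma_j$ for the class of the
lines meeting a linear space of codimension $j+1$.

\begin{tma}\label{lines}
Let $X\subset\G(1,m)$ be a smooth irreducible subvariety of dimension $n$ whose
lines fill up $\P^m$. Then $\pi_i(\G(1,m),X)=0$ for $i\le 2n-N+1$. In particular,
$\Pic X=\Z H$ if $n\ge m$.
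\end{tma}

\begin{rem}
For $n\ge m$ the hypothesis says that $[X]\cdot H^{n-m+1}\sigma_{m-1}\neq0$. Since
$H\sigma_{m-1}$ is a Schubert class, this is just one of the conditions imposed in
\cite[Theorem 2.1]{AC}. So Theorem \ref{lines} contains the conjecture of
\cite{AC} for Grassmannians of lines. The hypothesis cannot be dropped: as noted in
\cite{AC}, the fivefold of lines on a smooth quadric of $\P^5$ has Picard number
two.
\end{rem}

\subsection{End of the proof}

If $n=m-1$, the theorem only says that $\pi_1(Y,X)=0$, which is clear. We thus
assume $n\ge m$. Let $\rho:X'\to X$ be the universal line and $f:X'\to\P^m$ the
natural map, which is surjective. The next lemma uses the self-intersection method
of \cite{AC}, in the form given to it by Perrin \cite{P1}.

\begin{lma}\label{focal}
If $E\subset X'$ is an irreducible divisor dominating $X$, then
$\dim f(E)\ge m-1$.
\end{lma}

\begin{proof}
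Suppose $\dim f(E)\le m-2$. Cut $X$ with $n-m$ general hyperplanes. The lines of
the resulting smooth variety still fill up $\P^m$, and a component of the
restriction of $E$ dominates it. Hence we may assume $n=m$ and $r=m-2$. Then
$H\sigma_{m-1}>0$ on $X$.

Let $h$ be the pullback by $f$ of the hyperplane class, so that
$\rho_*h^{j+1}=\sigma_{j|X}$ and $\sigma_m=0$. Write $[E]=uh+\rho^*D$ with $u>0$.
Since $f(E)$ misses a general line, we have $[E]h^{m-1}=0$ and $[E]h^m=0$. Pushing
forward to $X$, and multiplying the first relation by $H$, we get
\begin{equation}\label{Dnum}
DH\sigma_{m-2}=-uH\sigma_{m-1}\ne0,\qquad D\sigma_{m-1}=0 .
\end{equation}

Let $\iota:X\to Y$ be the inclusion. For real divisor classes $D_1,D_2$ on $X$, the
self-intersection formula gives
$$\int_XD_1D_2\,c_{m-2}(\N)=\int_Y\iota_*D_1\cdot\iota_*D_2 .$$
By \cite[Proposition 3.1]{RT}, the top Chern class of an ample
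${\mathbb R}$-twisted bundle of rank $m-2$ on an $m$-fold defines a form on
$H^{1,1}$ with exactly one positive eigenvalue. Apply this to
$\N\langle sH\rangle$ and let $s\to0^+$. We see that the left-hand form has at most
one positive eigenvalue.

The intersection form on the middle cohomology of $\G(1,m)$ is positive definite,
since the Schubert basis is orthonormal. Hence $\iota_*D=c\,\iota_*H$ for some real
number $c$. The second relation in (\ref{Dnum}) gives $c=0$, which contradicts the
first one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
By Theorem \ref{fine}(iii), it is enough to show that $\eps=0$ and $\delta<2n-N$.
Write $\P^m=\P(V)$. A covector of $Y$ at the line $\P(U)$ is an endomorphism $\xi$
of $V$ with $\im\xi\subset U\subset\ker\xi$. If $\xi$ has rank two, it determines
$U$. So $\Sigma_1$ consists of endomorphisms of rank at most one.

If $\xi$ has rank one, $X_\xi$ lies in the $\P^{m-1}$ of lines through the point
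$z=\P(\im\xi)$. Since $X$ meets a general translate of this $\P^{m-1}$, the class
$[X]$ restricts on it to a positive multiple of $H^r$. Then (\ref{self}) gives
$\dim X_\xi\le r-1$. Hence $k\le r-1$.

The cokernel of $df$ at $(U,z)\in X'$ is dual to the space of those $\xi\in\N^*_U$
whose image lies in $z$. The critical locus of $f$ is a proper closed subset of
$X'$, so its components dominating $X$ are divisors $E$, generically finite over
$X$. By Lemma \ref{focal} and generic smoothness, each $f(E)$ is a hypersurface. So
$df$ has corank one at a general point of $E$.

For general $U\in X$, the space $\N^*_U$ therefore contains only finitely many
endomorphisms of rank one, up to scalars. Thus $t_j\le1$ for $j\ge1$. Together with
$k\le r-1$, this gives $\eps=0$. Moreover, for such $U$ and $\xi$, the germ of
$X_\xi$ at $U$ embeds in a general fiber of some $E\to f(E)$. Hence
$\delta\le n-m+1<2(n-m+1)=2n-N$.
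\end{proof}

\section{Subvarieties of products of projective spaces and of abelian varieties}

In this section $Y=A\times\P^{m_1}\times\dots\times\P^{m_s}$, where $A$ may be a
point and $s$ may be zero. By a \emph{quotient} of $Y$ we mean a projection
$$\varphi:Y\to Y'=(A/B)\times\prod_{l\in S}\P^{m_l},$$
where $B\subset A$ is an abelian subvariety and $S\subset\{1,\dots,s\}$. We extend
to this setting the terminology of \cite[Definition 1.2]{D1}.

\begin{df}
For an integer $c\ge0$, we say that $X$ is \emph{$c$-geometrically nondegenerate}
if, for every quotient $\varphi:Y\to Y'$, either $\varphi(X)=Y'$ or
$\dim\varphi(X)\ge n-c$. For $c=0$ we just say \emph{geometrically nondegenerate}.
\end{df}

\begin{tma}\label{products}
If $X$ is smooth and $c$-geometrically nondegenerate, then $\pi_i(Y,X)=0$ for
$i\le 2n-N+1-c$.
\end{tma}

\begin{proof}
We show that $\delta\le c$. There are countably many quotients, so we can choose
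$x\in X$ at which each $\varphi_{|X}$ has differential of rank $\dim\varphi(X)$. Let
$F$ be a component through $x$ of some $X_\xi$, and write
$\xi=(\xi_A,\xi_1,\dots,\xi_s)$. Let $S$ be the set of $l$ with $\xi_l\ne0$. Let $B$
be generated by the differences of points of the projection of $F$ to $A$, and let
$\varphi$ be the quotient defined by $B$ and $S$.

A nonzero $\xi_l$ is the moment image of a covector at only one point of
$\P^{m_l}$. Hence $F$ lies in a fiber of $\varphi$, and
$\dim F\le n-\dim\varphi(X)$. We saw in the proof of Theorem \ref{fine}(i) that
$\xi_A\in B^\perp$. So the conormal vector $\xi$ at $x$ is the pullback of a nonzero
covector of $Y'$. By the choice of $x$, this implies $\varphi(X)\ne Y'$. Therefore
$\dim F\le c$.
\end{proof}

The first of the following two cases contains the conjecture of \cite{AC} for
products. The second was known under the stronger hypothesis that $\N$ is ample
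\cite{S}, and for the algebraic fundamental group \cite[Theorem 4.1]{D1}.

\begin{cor}\label{two}
Let $X\subset\P^{m_1}\times\P^{m_2}$ be smooth and irreducible of dimension $n$,
with both projections surjective. Then $\pi_i(\P^{m_1}\times\P^{m_2},X)=0$ for
$i\le 2n-m_1-m_2+1$. If $2n\ge m_1+m_2+2$, the two hyperplane classes form a basis
of $\Pic X$.
\end{cor}

\begin{cor}
Let $X$ be a smooth geometrically nondegenerate subvariety of an abelian variety
$A$. Then $\pi_i(A,X)=0$ for $i\le2\dim X-\dim A+1$.
\end{cor}

\section{Further examples and remarks}

In any rational homogeneous space, the condition $\delta=0$ is guaranteed by a
single tangent space in general position.

\begin{prop}
Let $Y$ be rational homogeneous and $0<n<N$. There is a dense Zariski open subset
$\Omega$ of the bundle of $n$-dimensional subspaces of $T_Y$ with the following
property. If a smooth irreducible $n$-fold $X\subset Y$ has $T_xX\in\Omega$ for one
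point $x$, then $\pi_i(Y,X)=0$ for $i\le2n-N+1$.
\end{prop}

\begin{proof}
Partition the complement of the zero section of $T^*Y$ into finitely many smooth,
conic, $G$-stable subvarieties $S$, each mapped by $\mu$ to a single orbit. They are
fiber bundles over $Y$ with smooth fibers $S_y$. By Bertini's theorem, the
annihilator of a general $n$-dimensional subspace of $T_yY$ is transversal to all
the $S_y$. Let $\Omega$ be a dense open set on which this holds.

If one tangent space of $X$ is in $\Omega$, so is the general one. Suppose
$\delta>0$. Then some $\Lambda\cap S$ contains a subvariety that dominates $X$ and on
which $\mu$ has fibers of positive dimension. At a general point of it, take a
nonzero vector $v$ tangent to such a fiber. For the symplectic form, $v$ is
orthogonal to the tangent space of $\Lambda$, and also to that of $S$ by Lemma
\ref{orbit}(i). By transversality these two spaces span the tangent space of $T^*Y$,
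a contradiction. So $\delta=0$, and Theorem \ref{main} applies.
\end{proof}

The next example compares our range with Sommese's and shows that it is sharp.

\begin{ex}
Let $b>m\ge1$, and let $Z\subset\P^b$ be a smooth complete intersection of $m+1$
hypersurfaces of the same degree, at least two. The blow-up $X$ of $\P^b$ along $Z$
lies in $Y=\P^b\times\P^m$ and surjects onto both factors, so $\delta=0$. A nonzero
conormal vector of $Z$ is conormal to $X$ along a hyperplane of the exceptional
fiber, so $k=m-1$ by Lemma \ref{kbound}. Sommese's theorem gives $\pi_i(Y,X)=0$ for
$i\le b-2m+2$, while Corollary \ref{two} gives it for $i\le b-m+1$. The latter is
optimal, since the primitive cohomology of $Z$ produces classes in $H^{b-m+1}(X)$
that do not come from $Y$.

Sharp examples exist for every value of $\delta$. The subvariety
$(\P^1\times\P^2)\times\P^c$ of $\P^5\times\P^c$ has $\delta=c$ and
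$2n-N+1-\delta=2$, and its second Betti number is three.
\end{ex}

In \cite[Example 4.1]{AC} it is observed that $\P^1\times\P^{n-1}$ lies in a smooth
quadric of dimension $2n-2$ when $n$ is even. Hence the positivity of the class of
$X$ does not imply the Barth--Larsen theorem in every homogeneous space. We can now
say what is special about this example.

\begin{ex}
Let $Y\subset\P^{N+1}=\P(V)$ be a smooth quadric, and assume $2n\ge N+2$. We claim
that \emph{either $\pi_i(Y,X)=0$ for $i\le 2n-N+1$, or the polarity of $Y$ identifies
$X$ with its dual variety.}

A covector at $[x]$ has moment image $x\wedge y\in\bigwedge^2V$, with
$y\in x^\perp/x$. If $y$ is not isotropic, $x\wedge y$ determines $[x]$. Otherwise
the fiber of $\mu$ is the line spanned by $x$ and $y$, and these elements form one
orbit, of dimension $2N-2$. Thus $\delta\le k\le1$. If some conormal vector of $X$ is
not isotropic, then $t_1\le r-1$, so $\eps=0$ and Theorem \ref{fine}(iii) applies.

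If all conormal vectors are isotropic, then $\dim\mu(\Lambda)\le N-1<\dim\Lambda$ by
Lemma \ref{orbit}(i). So every nonempty $X_\xi$ is a whole line. This means that the
pole $[y]$ of every hyperplane tangent to $X$ lies in $X$. Conversely, each
$[x]\in X$ is the pole of the tangent hyperplane $x^\perp$. This proves the claim.

In the self-dual case $X$ has dual defect $r>0$, so $n\equiv r\pmod 2$ by Landman's
parity theorem (see \cite{E}). Hence this case never occurs in a quadric of odd
dimension.
\end{ex}

We finish with Grassmannians of linear spaces of higher dimension, where we obtain a
purely numerical criterion only in small codimension.

\begin{ex}
Let $Y=\G(s,m)$. Assume that $2r\le m-2s+1$ and that $X$ has positive intersection
with all Schubert varieties of dimension $r$. Then $k\le r-1$ by (\ref{self}). If
$\dim X_\xi>0$, then $\xi$ is an endomorphism of square zero and rank at most $s$, so
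its orbit has dimension at most $2s(m+1-s)=2(N-m+2s)$. If $\delta$ were positive,
such conormal vectors would form a family of dimension at least $n+1$. By Lemma
\ref{orbit}(i), some $X_\xi$ would then have dimension at least $m-2s+1-r\ge r$, a
contradiction. Hence $\delta=0$, and $\pi_i(Y,X)=0$ for $i\le 2n-N+1$.
\end{ex}

We do not know whether this last conclusion holds without the bound on $r$ when
$2\le s\le m-3$. By Theorem \ref{main}, a counterexample would have to be covered by
curves on which its normal bundle has a trivial quotient.

\end{document}
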